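\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\flip}{\mathsf{flip}}
\DeclareMathOperator{\rev}{\mathsf{rev}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\NE}[1]{\mathrm{#1}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\EHKK}{\mathrm{EHKK}}
\newcommand{\zetamap}{\mathsf{zeta}}
\newcommand{\gmmap}{\mathrm{G}}
\newcommand{\win}{w^{\mathrm{in}}}
\newcommand{\wout}{w^{\mathrm{out}}}

\begin{document}

\title{Sweep maps: Short proofs of unification and bijectivity}
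\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the main result of Armstrong, Loehr, and
Warrington on sweep maps, namely that several algorithms from
$q,t$-Catalan combinatorics amount to sorting the steps of a path by
level. The algorithms based on area vectors all follow from one identity
between two words. The algorithms based on hook-lengths and on
semi-modules are the two halves of one count. We also give a proof, less
than a page long, that the general sweep map is a bijection, as those
authors conjectured and as Thomas and Williams first proved. After
breaking ties and closing up the path, this comes down to the
rearrangement inequality.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper simplifies the proofs of the basic facts about the
\emph{sweep maps} of Armstrong, Loehr, and Warrington~\cite{ALW}. Give
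each letter of an alphabet an integer weight, and label each letter of a
word by the total weight up to and including that letter. The sweep map
lists the letters with labels $-1,-2,\ldots$ and then those with labels
$\ldots,2,1,0$, taking equal labels from right to left. For instance, if
$\N$ has weight $2$ and $\E$ has weight $-1$, then $\NE{ENEENNE}$ has
labels $-1,1,0,-1,1,3,2$ and is sent to $\NE{EENENNE}$.

The main result of~\cite{ALW} is that this rule unifies the maps of
Haglund and Loehr~\cite{HL}, Loehr~\cite{Loehr}, Loehr and
Warrington~\cite{LW}, Egge et al.~\cite{EHKK}, Armstrong, Hanusa, and
Jones~\cite{AHJ}, and Gorsky and Mazin~\cite{GM}. It is stated as the
seven theorems listed in Table~\ref{tab:results}. In~\cite{ALW}, the first
is proved in six steps by studying transitions in a sequence of three
kinds of events. The next four are left as adaptations of that argument.
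The sixth needs two auxiliary maps and three lemmas, and the seventh has
a separate proof.

\begin{table}[ht]
\centering
\caption{The identifications in~\cite{ALW} and their proofs in this paper.}
\begin{tabular}{@{}llll@{}}\toprule
Map & Domain & In~\cite{ALW} & Here\\\midrule
$\phi'_{n,k,m}$ & trapezoidal paths & Theorem 4.2 & Theorem~\ref{thm:trap}\\
$\phi_{n,0,1}$, $\phi_{\HL}$ & Dyck paths & Theorems 4.3, 4.4 & Corollary~\ref{cor:dyck}\\
$\phi_{\LW}$, $\phi_{\EHKK}$ & square and Schr\"oder paths & Theorems 4.6, 4.7 & Theorem~\ref{thm:square}\\
$\zetamap$, $\gmmap_{b,a}$ & rational Dyck paths & Theorems 4.8, 4.12 & Theorem~\ref{thm:zeta}\\
\bottomrule
\end{tabular}
\label{tab:results}
\end{table}

We deduce the first five theorems from Lemma~\ref{lem:visit}: when a path
visits a region, one may record the visit either on arrival or on
departure. That arrivals and departures alternate is also what drives the
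proof in~\cite{ALW}. Stating it as an equation between words removes the
event sequences, handles all boundary cases at once, and lets the other
four theorems be proved without repeating the argument. The last two
theorems are read off from Lemma~\ref{lem:window}, a count of residue
classes. This count is not new. Its row version occurs in the proof
of~\cite[Theorem 4.12]{ALW}, and Ceballos, Denton, and
Hanusa~\cite[\S3.3]{CDH} use its column version on differences of row
lengths of a core. We apply it directly to the definitions, so that no
auxiliary maps or fillings are needed.

The main conjecture of~\cite{ALW} is that every sweep map is bijective.
Thomas and Williams~\cite{TW} proved this by inverting a modular sweep map
with the help of equitable partitions. Garsia and Xin~\cite{GX} and Wang,
Xin, and Zhang~\cite{WXZ} gave related proofs for rational and general Dyck
paths, using algorithms that balance a path diagram. McCammond, Thomas,
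and Williams~\cite{MTW} obtained the coprime case from a fixed point
theorem. Our proof covers all words and all weights, and involves no
iteration or termination argument. It rests on the disjointness of the
cones in Waldspurger's decomposition~\cite{Wald} for the symmetric group,
which we prove in a few lines. We have not seen this connection with sweep
maps made before. The closest idea we know is the use in~\cite{MTW} of the
fact that sorting does not increase Euclidean distance.

The paper is arranged as follows. Section~\ref{sec:basic} fixes notation.
Section~\ref{sec:alg} describes each algorithm and identifies it with a
sweep map. Section~\ref{sec:bij}, which is independent of
Section~\ref{sec:alg}, proves bijectivity. None of the proofs relies on a
result from the papers above.

\section{Words, Paths, and Sweep Maps}
\label{sec:basic}

Let $A$ be an alphabet with a weight function $\wt:A\to\Z$. The
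\textbf{levels} of a word $w=w_1\cdots w_n$ are $l_0=0$ and
$l_j=l_{j-1}+\wt(w_j)$. We regard $w_j$ as a step that \textbf{starts} at
$l_{j-1}$ and \textbf{ends} at $l_j$. A \textbf{Dyck word} is a word with
no negative level. There are two \textbf{sweep maps}, both of which sort
the steps by ending level:
\begin{itemize}
\item $\sw_{\wt}$ uses the order $-1,-2,\ldots;\ldots,2,1,0$ and reads each
level from right to left;
\item $\sw^+_{\wt}$ uses the order $0,-1,-2,\ldots;\ldots,2,1$ and reads
each level from left to right.
\end{itemize}
When $A=\{\N,\E\}$, $\wt(\N)=r$, and $\wt(\E)=s$, these maps are written
$\sw^-_{r,s}$ and $\sw^+_{r,s}$.

We identify a word in $\N$ and $\E$ with a lattice path of north and east
steps from the origin. The \textbf{partition} of a path consists of the
unit squares above it in its bounding rectangle. Thus each north step gives
a row whose length is the number of earlier east steps, and each east step
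gives a column whose length is the number of later north steps. The map
$\rev$ reverses a word, and $\flip$ exchanges $\N$ and $\E$. Their
composite transposes the partition. Finally, $[S]$ is $1$ if the statement
$S$ is true and $0$ otherwise, and $\E^0$ is the empty word.

\section{Identifying the Algorithms}
\label{sec:alg}

\subsection{Area Vectors}
\label{subsec:area}

\subsubsection{Visits to a Set of Levels}

Consider a word $w=w_1\cdots w_p$ in which $w_j$ is a step from $h_{j-1}$
to $h_j$, for some integers $h_0,\ldots,h_p$. Fix a set $X\subseteq\Z$, and
\textbf{mark} any collection of steps that have both endpoints outside $X$.
Form $\win$ by keeping the marked letters, writing $\E$ for each step that
enters $X$, and deleting all other steps. Form $\wout$ in the same way
using the steps that leave $X$.

\begin{lemma}\label{lem:visit}
$\E^{[h_0\in X]}\,\win=\wout\,\E^{[h_p\in X]}$.
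\end{lemma}

\begin{proof}
A \emph{visit} is a maximal run of consecutive indices $j$ with $h_j\in X$.
Travel along $w$, writing down the marked letters and one $\E$ for each
visit. No marked step occurs during a visit, so it makes no difference
whether this $\E$ is written when the visit begins or when it ends. The
first choice gives the left side, and the second gives the right side.
\end{proof}

We will also use an evident fact about words $U$ and $V$:
\begin{equation}\label{eq:shift}
\text{if $\E U=V\E$, then $U$ and $V$ are both empty, or $U=W\E$ and
$V=\E W$ for some $W$.}
\end{equation}

\subsubsection{Paths in a Trapezoid}
\label{subsubsec:trap}

Let $k\geq 0$ and $n,m>0$. Give the point $(x,y)$ the \textbf{height}
$k+my-x$, so that a north step rises by $m$ and an east step falls by $1$.
The set $T_{n,k,m}$ consists of the paths from $(0,0)$ to $(k+mn,n)$ with no
negative height. Such a path $w$ runs from height $k$ to height $0$. Its
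\textbf{area vector} lists the starting heights of its north steps; these
count the complete squares in each row between $w$ and the line $x=k+my$.

For $i\geq 0$, obtain $\sigma^{(i)}$ from the area vector by writing $\N$
for each entry $i$, writing $\E$ for each entry in $\{i-m,\ldots,i-1\}$, and
deleting the other entries. Let $\tau^{(i)}$ be $\rev(\sigma^{(i)})$ if
$i\leq k$. If $i>k$, let $\tau^{(i)}$ be $\sigma^{(i)}$ with its first letter
left in place and the rest reversed. Loehr's map and its
variant~\cite[\S4.1.2]{ALW} are the concatenations, in increasing order
of $i$,
\[
\phi_{n,k,m}(w)=\prod_{i\geq 0}\E^{[1\leq i\leq k]}\sigma^{(i)},\qquad
\phi'_{n,k,m}(w)=\prod_{i\geq 0}\E^{[1\leq i\leq k]}\tau^{(i)}.
\]

\begin{theorem}\label{thm:trap}
On $T_{n,k,m}$, we have
$\phi'_{n,k,m}=\flip\circ\rev\circ\sw^-_{1,-m}\circ\rev\circ\flip$.
\end{theorem}

\begin{proof}
Let $\rho^{(i)}$ be the subword of steps of $w$ that start at height $i$.
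In $\rev(\flip(w))$, the letter coming from $w_j$ has ending level equal to
the net fall of $w$ from the start of $w_j$ onward. This is the starting
height of $w_j$, which is nonnegative. So the right side sends $w$ to
$\rev(\rho^{(0)})\rev(\rho^{(1)})\cdots$.

Apply Lemma~\ref{lem:visit} to the heights, with $X=\{h:h<i\}$, marking the
north steps that start at $i$. The steps entering $X$ are the east steps
starting at $i$. The steps leaving $X$ are the north steps starting in
$\{i-m,\ldots,i-1\}$. Hence $\win=\rho^{(i)}$, $\wout=\sigma^{(i)}$, and
\[
\E^{[k<i]}\rho^{(i)}=\sigma^{(i)}\E^{[0<i]}.
\]
For $i\leq k$ this says $\rev(\rho^{(i)})=\E^{[0<i]}\tau^{(i)}$. For $i>k$
it says $\rev(\rho^{(i)})=\tau^{(i)}$, by~\eqref{eq:shift}.
\end{proof}

\begin{example}
The path $\NE{NEENNEEEEE}\in T_{3,1,2}$ has heights
$1,3,2,1,3,5,4,3,2,1,0$ and area vector $(1,1,3)$. It visits the heights
below $3$ three times, and a north step starts at height $3$ between the
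second and third visits. The resulting word $\NE{EENE}$ is both
$\E\rho^{(3)}=\E\cdot\NE{ENE}$ and $\sigma^{(3)}\E=\NE{EEN}\cdot\E$.
\end{example}

\subsubsection{Square, Schr\"oder, and Dyck Paths}

We treat these three families together. Let $w$ be a path from $(0,0)$ to
$(n,n)$ with north, diagonal, and east steps $\N$, $\D$, $\E$, of weights
$1$, $0$, $-1$. Its \textbf{area vector} lists the starting levels of the
steps $\N$ and $\D$, with a bar over each entry that comes from a $\D$.
For $i\in\Z$, obtain $\sigma^{(i)}$ from this vector by the substitutions
\[
i-1\mapsto\N,\qquad \overline{\imath}\mapsto\D,\qquad i\mapsto\E,
\]
deleting the other entries. Let $\tau^{(i)}$ be $\rev(\sigma^{(i)})$ if
$i\geq 0$. If $i<0$, let $\tau^{(i)}$ be $\sigma^{(i)}$ with its last letter
left in place and the rest reversed. Put
\[
\psi(w)=\tau^{(-1)}\tau^{(-2)}\cdots\tau^{(-n)}\,
        \tau^{(n)}\cdots\tau^{(1)}\tau^{(0)}.
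\]
On paths with no diagonal step, this is the definition of $\phi_{\LW}$
in~\cite[\S4.1.3]{ALW}. On Schr\"oder paths, meaning those with no negative
level, it is the map we denote by $\phi_{\EHKK}$ (see
Remark~\ref{rem:conventions}).

\begin{theorem}\label{thm:square}
We have $\psi=\sw_{\wt}$. In particular, $\phi_{\LW}=\sw^-_{1,-1}$ on square
paths, and $\phi_{\EHKK}=\sw_{\wt}$ on Schr\"oder paths.
\end{theorem}

\begin{proof}
Let $\rho^{(i)}$ be the subword of steps that end at level $i$. We must show
that $\rev(\rho^{(i)})=\tau^{(i)}$. Apply Lemma~\ref{lem:visit} to the
levels, with $X=\{l:l>i\}$, marking the steps $\N$ and $\D$ that end at $i$.
The steps entering $X$ are the north steps starting at $i$, and the steps
leaving $X$ are the east steps ending at $i$. Hence $\win=\sigma^{(i)}$,
$\wout=\rho^{(i)}$, and
\[
\E^{[i<0]}\sigma^{(i)}=\rho^{(i)}\E^{[i<0]}.
\]
The claim follows at once for $i\geq 0$, and by~\eqref{eq:shift} for $i<0$.
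\end{proof}

The Haglund--Loehr map on Dyck paths is the transpose
$\phi_{\HL}=\flip\circ\rev\circ\phi_{n,0,1}$.

\begin{cor}\label{cor:dyck}
On $T_{n,0,1}$, we have $\phi_{n,0,1}=\flip\circ\rev\circ\sw^-_{1,-1}$ and
$\phi_{\HL}=\sw^-_{1,-1}$.
\end{cor}

\begin{proof}
For a Dyck path, the words $\sigma^{(i)}$ just defined are empty when $i<0$.
When $i\geq 0$ they are the flips of those in \S\ref{subsubsec:trap}. So
$\phi_{n,0,1}=\flip\circ\rev\circ\psi$, and Theorem~\ref{thm:square} applies.
\end{proof}

\begin{remark}\label{rem:conventions}
The original definitions of $\phi_{\HL}$ and $\phi_{\EHKK}$ are not
reproduced in~\cite{ALW}. Our description of $\phi_{\HL}$ is the one noted
after~\cite[Theorem 4.4]{ALW}. For $\phi_{\EHKK}$, which extends
$\phi_{\HL}$ to Schr\"oder paths, we take the barred area-vector rule above
as the definition; we have not checked its reading conventions against the
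text of~\cite{EHKK}. The other maps in this paper are defined exactly as
in~\cite{ALW}.
\end{remark}

\subsection{Hook-Lengths and Semi-Module Generators}
\label{subsec:hook}

Let $a,b>0$ be coprime, and let $w$ be a path from $(0,0)$ to $(b,a)$ that
stays weakly above the diagonal $by=ax$. The point $(x,y)$ has level
$by-ax$, and a unit square has the level of its southeast corner. Let $H$
be the set of levels of the squares between $w$ and the diagonal, and let
$\Delta=\Z_{\geq 0}\setminus H$. Two partitions are built from these data.
\begin{itemize}
\item Let $\nu$ be the partition whose first column has hook-lengths $H$.
The partition $\zetamap(w)$ has a row for each $h\in H$ that is the level of
a square just east of a north step. The length of this row is the number of
hook-lengths at most $b$ in the row of $\nu$ that begins with hook-length $h$.
\item The partition $\gmmap_{b,a}(w)$ has a column for each $\beta$ that is
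the level of a square just above an east step. The length of this column
is $|\{\beta,\ldots,\beta+a-1\}\setminus\Delta|$.
\end{itemize}
We compare them with $u=\sw^+_{b,-a}(\rev(w))$. In $\rev(w)$ the letter
$w_j$ ends at level $-l_{j-1}\leq 0$, so $u$ lists the steps of $w$ by
increasing starting level. These levels are distinct because $\gcd(a,b)=1$.

\begin{lemma}\label{lem:window}
For every $t\in\Z$, the steps of $w$ that start at levels less than $t$
consist of $|\Delta\cap[t-a,t)|$ north steps and $|\Delta\cap[t-a-b,t-a)|$
east steps.
\end{lemma}

\begin{proof}
Extend the $a$ rows of the rectangle to infinite strips. The levels of the
squares in these strips form the $a$ residue classes modulo $a$, one class
per strip. Suppose the north step in a strip starts at level $L\geq 0$. The
squares to its west have levels $L,L+a,\ldots$, while those to its east have
levels that are negative or lie in $H$. So $\Delta$ meets this class in
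$\{L,L+a,\ldots\}$. The interval $[t-a,t)$ contains exactly one member of
the class, and this member is in $\Delta$ if and only if $L<t$. Summing over
the strips counts the north steps.

The same argument applies to the $b$ columns. An east step starting at
level $L$ gives the progression $\{L-a,L-a+b,\ldots\}$, which meets
$[t-a-b,t-a)$ once if $L<t$ and not at all otherwise.
\end{proof}

\begin{theorem}\label{thm:zeta}
Both $\zetamap(w)$ and $\gmmap_{b,a}(w)$ equal the partition of
$\sw^+_{b,-a}(\rev(w))$.
\end{theorem}

\begin{proof}
Number the boundary steps of $\nu$ by $0,1,2,\ldots$ from the southwest. The
north step of each row receives that row's first hook-length, so the north
steps have their numbers in $H$ and the east steps in $\Delta$. The cell
above east step $j$ and left of north step $h$ has hook-length $h-j$. Thus
the row of $\nu$ that begins with $h$ contains $|\Delta\cap[h-b,h)|$
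hook-lengths at most $b$.

A north step of $w$ starting at level $L$ has $h=L-a$. It therefore gives
$\zetamap(w)$ a row of length $|\Delta\cap[L-a-b,L-a)|$. (If $h\notin H$,
then $h<0$ and this length is zero, as it should be.) By
Lemma~\ref{lem:window}, this is the number of east steps before it in $u$.

An east step starting at level $L$ has $\beta=L-a$. It gives
$\gmmap_{b,a}(w)$ a column of length $a-|\Delta\cap[L-a,L)|$. By
Lemma~\ref{lem:window}, this is the number of north steps after it in $u$.
\end{proof}

\section{Bijectivity of the Sweep Map}
\label{sec:bij}

\subsection{A Rearrangement Lemma}

Waldspurger~\cite{Wald} proved that if $C$ is an open chamber of a Weyl
group, then the cones $(1-\pi)C$, for $\pi$ in the group, are pairwise
disjoint; see also~\cite[Theorem 1.1]{Mein}. Part (b) below is the case of
the symmetric group. We include a proof for completeness and claim no
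novelty for it.

\begin{lemma}\label{lem:rearr}
Let $y_0>\cdots>y_n$ and $y'_0>\cdots>y'_n$ be real numbers, and let
$\pi,\pi'$ be permutations of $\{0,\ldots,n\}$.
\begin{itemize}
\item[(a)] For each $k$, we have $\sum_{i\leq k}(y_i-y_{\pi(i)})\geq 0$,
with equality if and only if $\pi$ preserves $\{0,\ldots,k\}$.
\item[(b)] If $y_i-y_{\pi(i)}=y'_i-y'_{\pi'(i)}$ for all $i$, then
$\pi=\pi'$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $y_0,\ldots,y_k$ are the $k+1$ largest values. For
(b), square the equation $y_i-y'_i=y_{\pi(i)}-y'_{\pi'(i)}$ and sum over
$i$. The pure squares cancel, leaving
$\sum_i y_iy'_i=\sum_i y_iy'_{\kappa(i)}$ with $\kappa=\pi'\pi^{-1}$.
Summation by parts turns this into
\[
\sum_{k=0}^{n-1}(y_k-y_{k+1})\sum_{i\leq k}(y'_i-y'_{\kappa(i)})=0.
\]
By (a), $\kappa$ preserves every set $\{0,\ldots,k\}$, so it is the identity.
\end{proof}

\subsection{Recovering a Word from Its Image}

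Fix any alphabet $A$ and any weight function $\wt:A\to\Z$. Let
$\mathcal{R}$ be the set of rearrangements of a given word of length $n$,
and let $\mathcal{D}$ be the set of Dyck words in $\mathcal{R}$. The next
theorem is~\cite[Conjecture 3.3]{ALW}.

\begin{theorem}[Thomas--Williams]\label{thm:bij}
The map $\sw_{\wt}$ permutes $\mathcal{R}$ and permutes $\mathcal{D}$.
\end{theorem}

\begin{proof}
Both sets are finite, so it is enough to show that $\sw_{\wt}(w)$ determines
$w\in\mathcal{R}$, and that $\sw_{\wt}$ sends $\mathcal{D}$ into itself.

\medskip\noindent\textbf{Step 1.} We break the ties and close up the path.
Put $\epsilon=1/(n+1)$ and $x_j=l_j+j\epsilon$ for $0\leq j\leq n$. These
numbers are distinct. Adjoin a new letter $w_0=*$, and define new weights by
$c(\alpha)=\wt(\alpha)+\epsilon$ for $\alpha\in A$ and $c(*)=-x_n$. The
function $c$ depends only on $\mathcal{R}$, and $c(w_j)=x_j-x_{j-1}$ with
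indices taken modulo $n+1$.

List $w_0,\ldots,w_n$ in decreasing order of $x_j$ to get a word
$v=v_0\cdots v_n=P*Q$. This order sorts by decreasing $l_j$, takes equal
levels from right to left, and puts exactly the steps with $l_j<0$ in $Q$.
Hence
\[
\sw_{\wt}(w)=QP.
\]
Let $y_0>\cdots>y_n$ be the numbers $x_j$ in sorted order. If $w_j$ is in
position $i$ of $v$, let $\pi(i)$ be the position of $w_{j-1}$. Then $\pi$
is an $(n+1)$-cycle, and
\begin{equation}\label{eq:key}
c(v_i)=y_i-y_{\pi(i)}\qquad(0\leq i\leq n).
\end{equation}

\medskip\noindent\textbf{Step 2.} We show that $\sw_{\wt}(w)$ determines $v$.
By~\eqref{eq:key}, the total $c$-weight of $v$ is zero. Since $\pi$ is a
single cycle, Lemma~\ref{lem:rearr}(a) shows that every nonempty proper
prefix of $v$ has positive $c$-weight. Any other cyclic rotation of $v$
begins with a nonempty proper suffix of $v$, which has negative $c$-weight.
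So $v$ is the only rotation of the word $\sw_{\wt}(w)\,{*}$ whose nonempty
proper prefixes all have positive $c$-weight.

\medskip\noindent\textbf{Step 3.} We show that $v$ determines $w$.
By~\eqref{eq:key} and Lemma~\ref{lem:rearr}(b), $v$ determines $\pi$. If
$v_p=*$, then $w_n=v_{\pi(p)}$, $w_{n-1}=v_{\pi^2(p)}$, and so on.

\medskip\noindent\textbf{Step 4.} Suppose $w\in\mathcal{D}$. Then $Q$ is
empty and $\sw_{\wt}(w)=P$. By Step 2, the levels $l'_j$ of $P$ satisfy
$l'_j+j\epsilon>0$ for $1\leq j\leq n$. They are integers greater than
$-1$, so $P\in\mathcal{D}$.
\end{proof}

\begin{example}
For the word $w=\NE{ENEENNE}$ of Section~\ref{sec:intro}, the numbers
$8x_0,\ldots,8x_7$ are $0,-7,10,3,-4,13,30,23$. Sorting gives
$v=\NE{NENNE}*\NE{EE}$, a rotation of $\NE{EENENNE}\,{*}$. The function $8c$
takes the values $17,-7,-23$ on $\N,\E,*$, and its partial sums along $v$
are $17,10,27,44,37,14,7,0$.
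\end{example}

\begin{remark}
With $\epsilon=-1/(n+1)$, Steps 1--3 show in the same way that $\sw^+_{\wt}$
permutes $\mathcal{R}$. Therefore every map in Table~\ref{tab:results} is
injective, and no bounce paths are needed to see this.
\end{remark}

\begin{remark}
The devices surrounding Lemma~\ref{lem:rearr} have precedents. The
perturbation in Step 1 is a form of the irrational-slope sweep
of~\cite[\S3.2]{ALW}, and an extra step is used to close up a path
in~\cite{WXZ}. Step 2 is the uniqueness half of the cycle lemma~\cite{DM}.
Reading a word backward from its sorted steps, as in Step 3, appears
in~\cite[\S5.2]{ALW}. Our argument does not supply the inversion algorithms
of~\cite{TW,GX,WXZ}, and it does not address the modular sweep map
of~\cite{TW}.
\end{remark}

\end{document}
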